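\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\rems}{\noindent\textbf{Remarks. }}
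\newcommand{\qed}{\hfill$\square$\medskip}

\title{Limit theory for the convex records of a multidimensional random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk in $\R^d$ ($d\ge2$) sets a convex record when it steps outside the convex hull of its earlier positions. For every centred walk with finite non-singular covariance, we show that the number of convex records in $n$ steps is, to first order, $(\log n)^{d-1}$ times a weighted mean width of the hull. Divided by $\sqrt n(\log n)^{d-1}$, it converges in distribution and with all moments to the same functional of the Brownian hull. For symmetric planar walks the limit is a multiple of the Brownian perimeter. This establishes and identifies a universal limit law observed numerically by Godr\`eche and Luck. We determine for which walks that law arises, and we find the asymptotic probability that the hull misses the origin, with no symmetry or continuity assumption.
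\end{abstract}

\noindent{\em Key words and phrases:} Random walk; convex hull; records; absorption probability; martingale differences.

\medskip
\noindent{\em AMS 2020 Mathematics Subject Classification:} 60D05, 60G50 (Primary) 60F05, 60G55, 52A22 (Secondary)

\section{Introduction}

A term of a sequence in $\R^d$ is a \emph{convex record} if it lies outside the convex hull of the preceding terms; see \cite{kal}. This is an affine-invariant version of the usual notion of a record. The number of convex records is also the number of updates made by an algorithm that maintains the hull on-line. In this paper the sequence is a random walk.

On the line, the records of a random walk are its ladder epochs, and their theory is classical (see Chapter XII of \cite{fel}, and \cite{mz}). The ladder epochs form a renewal process, and for a centred walk with finite variance their number is asymptotically proportional to the running maximum. For $d\ge2$ there is no such renewal structure, because the chance of a further record depends on the shape of the whole hull.

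Earlier rigorous work in higher dimensions concerns the first moment. By time reversal, the probability of a record at step $n$ is the probability that the hull of the first $n$ positions after the start misses the origin. This \emph{non-absorption probability} was studied in the plane by Vysotsky and Zaporozhets \cite{vz}, and for symmetric continuous walks in any dimension by Kabluchko, Vysotsky and Zaporozhets \cite{kvz}. The regime in which $d$ grows with $n$ is treated in \cite{eld,ty}.

The distribution of the number of records was investigated by Godr\`eche and Luck \cite{gl}. They simulated two planar walks: the Pearson walk, whose steps are uniform on the unit circle, and the P\'olya walk, which is simple random walk on $\mathbb Z^2$. They found that the number of records, divided by its mean, keeps fluctuating, and they proposed that it has a universal limit distribution. As far as we know, this limit has been neither proved to exist nor identified.

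We settle this question in every dimension, assuming only that the steps have mean zero and finite non-singular covariance. The record count turns out to be asymptotically determined by the final hull. For the Pearson walk, for instance, it equals $\pi^{-1}L_n\log n$ to first order, where $L_n$ is the perimeter of the hull after $n$ steps. The limit law is therefore that of the perimeter of the planar Brownian hull, which is the scaling limit of $L_n$ (see \cite{wx}). The same normalized law arises for all symmetric planar walks, but not for all centred ones.

The proof has two parts. A martingale difference estimate allows us to replace each record indicator by its conditional expectation given the walk some time earlier. We then express this conditional expectation exactly in terms of a Poisson process, by combining Spitzer's combinatorial lemma \cite{spi} with the Euler characteristic. The use of hyperplane arrangements to compute absorption probabilities goes back to Wendel \cite{wen} and, for walks, to \cite{kvz}. The form used here needs no general position assumption, and so it covers lattice walks.

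Here is an informal explanation of the planar result. A record creates two hull edges, and we count the one on its left. This edge joins the positions at two times $j$ and $j+\ell$, and time $j$ is a ladder epoch in the direction normal to the edge. By cyclic symmetry \cite{bax}, the gap $\ell$ has weight $1/\ell$, and for large $\ell$ the direction is nearly uniform. Each of the $\log n$ scales of $\ell$ thus contributes the number of ladder epochs averaged over directions, and this average is proportional to the perimeter.

\section{Definitions and results}
\label{res}

Let $d\ge2$, and let $X,X_1,X_2,\ldots$ be independent, identically distributed random vectors in $\R^d$. We assume throughout that
\begin{equation}
\label{ass}
\Exp[X]=0,\qquad \Exp[XX^\top]\text{ is the identity matrix}.
\end{equation}
Invertible linear maps preserve convex records, so this covers every centred walk with finite non-singular covariance. Put $S_0:=0$, $S_n:=X_1+\cdots+X_n$ and $\HH_n:=\conv\{S_0,\ldots,S_n\}$, and let $\F_n$ be the $\sigma$-field generated by $X_1,\ldots,X_n$. The record indicators and the record count are
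\[
I_n:=\1\{S_n\notin\HH_{n-1}\},\qquad R_n:=\sum_{k=1}^nI_k .
\]
Set $p_0:=1$ and $p_n:=\Exp[I_n]$. Reversing the order of the first $n$ steps gives
\[
p_n=\Pr(0\notin\conv\{S_1,\ldots,S_n\}),
\]
so $p_n$ is non-increasing. Finally, write
\[
c_d:=\frac{2^{2-d}}{(d-1)!},\qquad a_n:=\sqrt n\,(\log n)^{d-1}.
\]
We first record what is known about $p_n$. These results are not used in our proofs.

\begin{proposition}
\label{known}
Suppose that $X$ gives probability zero to every affine hyperplane.
\begin{itemize}
\item[(i)] \cite{kvz} If $X$ and $-X$ have the same law, then $p_n$ does not depend on that law, and $p_n\sim c_d(\log n)^{d-1}/\sqrt{\pi n}$.
\item[(ii)] \cite{vz} If $d=2$ and (\ref{ass}) holds, then $p_n$ is asymptotic to an explicit constant times $(\log n)/\sqrt n$.
\end{itemize}
\end{proposition}

The prediction of Godr\`eche and Luck may be stated as follows.

\begin{conjecture}
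\label{conj}
\cite{gl} For the Pearson and P\'olya walks, $R_n/\Exp[R_n]$ converges in distribution to a non-degenerate limit, which is the same for both walks.
\end{conjecture}

Let $\sigma$ be the uniform probability measure on the unit sphere $\Sph$. For $u\in\Sph$ define
\begin{equation}
\label{kap}
\kappa(u):=\exp\left\{\sum_{\ell=1}^\infty\frac1\ell\left(\frac12-\Pr(u\cdot S_\ell\le0)\right)\right\},
\qquad \bar\kappa:=\int\kappa\,\ud\sigma .
\end{equation}
The series converges uniformly, by Lemma \ref{series} below. For a compact convex set $K$, let $h_K(u):=\max_{y\in K}u\cdot y$ be its support function, and define the weighted mean width
\[
W(K):=\sqrt2\,c_d\int\kappa(u)h_K(u)\,\sigma(\ud u).
\]
Let $(B_t)_{t\ge0}$ be standard Brownian motion in $\R^d$, and put $\HH:=\conv\{B_t:0\le t\le1\}$. We write `$\tod$' for convergence in distribution. Our main result is the following.

\begin{theorem}
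\label{main}
Suppose that (\ref{ass}) holds. As $n\to\infty$,
\begin{equation}
\label{path}
\Exp\left|R_n-(\log n)^{d-1}W(\HH_n)\right|=o(a_n).
\end{equation}
Moreover $R_n/a_n\tod W(\HH)$, and all positive integer moments converge.
\end{theorem}

The second result describes the extent of universality. Set $Z:=\int h_\HH\,\ud\sigma$, which is half the mean width of $\HH$. When $d=2$, Cauchy's formula shows that $2\pi Z$ is the perimeter of $\HH$.

\begin{theorem}
\label{univ}
Suppose that (\ref{ass}) holds. Then $R_n/\Exp[R_n]$ converges in distribution to a non-degenerate limit.
\begin{itemize}
\item[(i)] If $\kappa$ is constant $\sigma$-a.e., the limit is $Z/\Exp[Z]$. This is the case whenever $X$ and $-X$ have the same law, and then
\begin{equation}
\label{symk}
\bar\kappa=\exp\left\{-\frac12\sum_{\ell=1}^\infty\frac{\Pr(S_\ell=0)}{\ell}\right\}.
\end{equation}
\item[(ii)] Otherwise, the limit has strictly larger variance than $Z/\Exp[Z]$.
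\end{itemize}
\end{theorem}

In particular, Conjecture \ref{conj} is true. Our last result removes the symmetry, continuity and dimension restrictions from the asymptotics in Proposition \ref{known}, for walks satisfying (\ref{ass}).

\begin{theorem}
\label{absorb}
Suppose that (\ref{ass}) holds. As $n\to\infty$,
\[
\Exp[R_n]\sim\frac{2c_d\bar\kappa}{\sqrt\pi}\,a_n,
\qquad
\Pr(0\notin\conv\{S_1,\ldots,S_n\})\sim c_d\bar\kappa\,\frac{(\log n)^{d-1}}{\sqrt{\pi n}} .
\]
\end{theorem}

\rems
(a) The Pearson and P\'olya walks with steps of unit length satisfy (\ref{ass}) after scaling by $\sqrt2$. For both, (\ref{path}) reads
\[
R_n=\frac{\bar\kappa}{\pi}L_n\log n+o(\sqrt n\log n)\quad\text{in }L^1,
\]
where $L_n$ is the perimeter of the hull of the unscaled walk. For the Pearson walk $\bar\kappa=1$. For the P\'olya walk the sum in (\ref{symk}) is
\[
-\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log\left(1-\frac{\cos s+\cos t}2\right)\ud s\,\ud t=\log4-\frac{4G}\pi,
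\]
where $G$ is Catalan's constant (see \cite{kas}). Hence $\bar\kappa=\frac12\e^{2G/\pi}\approx0.896$.\\
(b) Case (ii) of Theorem \ref{univ} does occur. Let the coordinates of $X$ be independent unit exponential variables minus $1$. Since $X$ has a density, $\kappa$ is continuous. The median of a gamma distribution is less than its mean, so $\kappa(u)<1<\kappa(-u)$ when $u$ is a coordinate vector.\\
(c) We do not treat steps of infinite variance, and we obtain no rate of convergence in (\ref{path}).

\medskip
Section \ref{prel} contains the Poisson representation and some preliminary bounds. We prove Theorem \ref{main} in Section \ref{pmain}, and deduce Theorems \ref{univ} and \ref{absorb} in Section \ref{prest}.

\section{Preliminaries}
\label{prel}

From now on $C$ denotes a finite constant, depending only on $d$ and the law of $X$, whose value may change from line to line. We begin with a uniform version of a theorem of Ros\'en \cite{ros}; a statement of this type also appears in \cite{vz}. Put
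\[
\delta_\ell:=\sup_{u\in\Sph}\max\left\{\left|\Pr(u\cdot S_\ell<0)-\tfrac12\right|,\ \left|\Pr(u\cdot S_\ell\le0)-\tfrac12\right|\right\}.
\]

\begin{lemma}
\label{series}
We have $\sum_{\ell\ge1}\delta_\ell/\ell<\infty$.
\end{lemma}
\proof Replace each of the first $\ell$ steps by $0$ if its norm exceeds $\sqrt\ell$. The projection of a truncated step on $u$ has mean at most $\Exp[|X|;|X|>\sqrt\ell]$ in absolute value. For large $\ell$ its variance is at least $1/2$, for every $u$. The Berry--Esseen inequality then gives
\[
\delta_\ell\le\ell\,\Pr(|X|>\sqrt\ell)+C\sqrt\ell\,\Exp[|X|;|X|>\sqrt\ell]+\frac C{\sqrt\ell}\Exp[|X|^3;|X|\le\sqrt\ell].
\]
Divide by $\ell$ and sum. By Fubini's theorem, each of the three resulting series is at most $C\Exp[|X|^2]$.\qed

Define $\kappa^+(u)$ by (\ref{kap}), with the event $\{u\cdot S_\ell\le0\}$ replaced by $\{u\cdot S_\ell<0\}\cup\{S_\ell=0\}$. By Lemma \ref{series}, both series converge uniformly, and $\kappa$ and $\kappa^+$ are bounded away from $0$ and $\infty$. By Fatou's lemma, $\kappa$ is lower semicontinuous and $\kappa^+$ is upper semicontinuous. By Fubini's theorem,
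\begin{equation}
\label{ae}
\Pr(u\cdot S_\ell=0,\ S_\ell\ne0)=0\ \text{ for all $\ell$, for $\sigma$-a.e.\ } u.
\end{equation}
Thus $\kappa=\kappa^+$ $\sigma$-a.e.

Next we introduce the Poisson process. For real $m\ge3$, let $T=T_m$ be independent of the walk, with
\[
\Pr(T=\ell)=m^{-1}(1-m^{-1})^\ell\qquad(\ell\ge0).
\]
Let $\Po_m$ be a Poisson process on $\R^d$ with intensity measure
\[
\mu_m:=\sum_{\ell=1}^\infty\frac{(1-m^{-1})^\ell}{\ell}\,\Pr(S_\ell\in\cdot\,),
\]
which has total mass $\log m$. Points are counted with multiplicity, and coincident points are regarded as distinct members of $\Po_m$. Lemma \ref{series} shows that, uniformly in $u\in\Sph$ as $m\to\infty$,
\begin{align}
\exp(-\mu_m\{x:u\cdot x\le0\})&=m^{-1/2}(\kappa(u)+o(1)),\label{void1}\\
\exp(-\mu_m\{x:u\cdot x<0\text{ or }x=0\})&=m^{-1/2}(\kappa^+(u)+o(1)).\label{void2}
\end{align}
It also shows that, for all $m\ge3$ and $u\in\Sph$,
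\begin{equation}
\label{void3}
\exp(-\mu_m\{x:u\cdot x<0\})\le Cm^{-1/2}.
\end{equation}

We use four standard facts.

\begin{itemize}
\item[(F1)] (Spitzer \cite{spi}, Theorem 2.2.) Let $y_1,\ldots,y_\ell\in\R$, and let $\pi$ be a uniform random permutation of $\{1,\ldots,\ell\}$. Then $\max_{0\le k\le\ell}\sum_{i\le k}y_{\pi(i)}$ has the same law as $\sum_c(\sum_{i\in c}y_i)^+$, where $c$ runs over the cycles of $\pi$.
\item[(F2)] (Shepp and Lloyd \cite{sl}.) In a uniform random permutation of $\{1,\ldots,T\}$, the numbers of cycles of lengths $\ell=1,2,\ldots$ are independent Poisson variables with means $(1-m^{-1})^\ell/\ell$. Hence the sums $\sum_{i\in c}X_i$ over its cycles form a copy of $\Po_m$.
\item[(F3)] (Euler characteristic; see Chapter 4 of \cite{vdd}.) On the linear span of the indicators of open convex polyhedra in $\R^d$, there is a linear functional that takes the value $(-1)^d$ at the indicator of every non-empty open convex polyhedron.
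\item[(F4)] (Mecke formula; see Theorem 4.4 of \cite{lp}.) For measurable $F\ge0$,
\[
\Exp\sum_{J\subseteq\Po_m,\,|J|=k}F(J,\Po_m\setminus J)=\frac1{k!}\int\Exp[F(\{x_1,\ldots,x_k\},\Po_m)]\,\mu_m^{\otimes k}(\ud x).
\]
\end{itemize}
From (F1) and (F2) we obtain Spitzer's identity: for each $u$,
\begin{equation}
\label{spid}
\sum_{x\in\Po_m}(u\cdot x)^+\ \text{ has the law of }\ \max_{0\le k\le T}u\cdot S_k .
\end{equation}

For a finite family $\X$ of vectors, write $s(\X)$ for their sum, and put
\[
\Theta(\X):=\{u\in\R^d:u\cdot x>0\text{ for all }x\in\X\}.
\]
For a polytope $K$ containing $0$, and $s\in\R^d$, put $\Gamma(K,s):=\{u\in\R^d:u\cdot s>h_K(u)\}$. Both sets are open convex polyhedral cones, possibly empty. Define
\[
g_m(K):=\Pr\big(\Theta(\Po_m)\cap\Gamma(K,s(\Po_m))\ne\emptyset\big).
\]
The next lemma gives the conditional probability of a record after a geometric number of further steps.

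\begin{lemma}
\label{rep}
For all $j\ge0$ and $m\ge3$, almost surely,
\[
\sum_{\ell=1}^\infty\Pr(T=\ell)\,\Exp[I_{j+\ell}\mid\F_j]=g_m(\HH_j-S_j).
\]
\end{lemma}
\proof Put $K=\HH_j-S_j$. By separation, $I_{j+\ell}=1$ if and only if some $u$ satisfies $u\cdot S_{j+\ell}>u\cdot S_i$ for all $i<j+\ell$. Treating $i\le j$ and $i\ge j$ separately, and reversing the last $\ell$ steps, we find that
\begin{equation}
\label{rev}
\Exp[I_{j+\ell}\mid\F_j]=\Pr\big(\Theta(S_1,\ldots,S_\ell)\cap\Gamma(K,S_\ell)\ne\emptyset\big),
\end{equation}
where $K$ is held fixed on the right-hand side.

Fix vectors $x_1,\ldots,x_\ell$ with sum $s$. For a permutation $\pi$, let $\Theta_\pi$ be the cone $\Theta$ of the partial sums $x_{\pi(1)}+\cdots+x_{\pi(k)}$, $1\le k\le\ell$. Let $\Theta'_\pi$ be the cone $\Theta$ of the cycle sums $\sum_{i\in c}x_i$.

Given $u$, set $y_i=\eta-u\cdot x_i$. For small enough $\eta>0$, every non-empty set $D$ of indices satisfies
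\[
\sum_{i\in D}y_i\le0\iff\sum_{i\in D}u\cdot x_i>0 .
\]
Comparing the atoms at $0$ of the two laws in (F1) therefore gives
\[
\sum_\pi\1_{\Theta_\pi}(u)=\sum_\pi\1_{\Theta'_\pi}(u)\qquad(u\in\R^d).
\]
Multiply by the indicator of $\Gamma(K,s)$, which does not depend on $\pi$, and apply the functional in (F3). This yields
\[
\#\{\pi:\Theta_\pi\cap\Gamma(K,s)\ne\emptyset\}=\#\{\pi:\Theta'_\pi\cap\Gamma(K,s)\ne\emptyset\}.
\]
Now take $x_i=X_i$ and use exchangeability. It follows that the partial sums in (\ref{rev}) may be replaced by the cycle sums of an independent uniform permutation. Averaging over $\ell=T$ and using (F2) completes the proof. The case $T=0$ contributes nothing to $g_m(K)$, because $\Gamma(K,0)$ is empty.\qed

\begin{lemma}
\label{crude}
Let $E$ be a subspace of $\R^d$ of dimension $k\ge1$. For $m\ge3$,
\[
\Pr\big(\text{some }u\in E\setminus\{0\}\text{ has }u\cdot x\ge0\text{ for all }x\in\Po_m\big)\le C\,\frac{(\log m)^{k-1}}{\sqrt m}.
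\]
\end{lemma}
\proof For each family $J$ of at most $k-1$ vectors, choose measurably a unit vector $u(J)\in E\cap J^\perp$. Suppose that the cone $\{u\in E:u\cdot x\ge0\text{ for all }x\in\Po_m\}$ is not $\{0\}$. If it contains a line, its largest subspace is $E\cap J^\perp$ for some $J\subseteq\Po_m$ with $|J|\le k-1$. If not, it has an extreme ray, whose span is of this form. In either case the cone contains $u(J)$ or $-u(J)$. By (F4) and (\ref{void3}), the probability is at most $\sum_{i=0}^{k-1}2(\log m)^i\,Cm^{-1/2}$.\qed

We can now bound the moments of $R_n$. Write $r_n:=\sum_{k=0}^np_k=1+\Exp[R_n]$. A record at time $j+\ell$ must lie outside $\conv\{S_j,\ldots,S_{j+\ell-1}\}$, so
\begin{equation}
\label{sub}
\Exp[I_{j+\ell}\mid\F_j]\le p_\ell .
\end{equation}
This also holds, trivially, for $\ell=0$.

\begin{lemma}
\label{mom}
For all $n\ge0$ and $q\in\N$,
\[
r_n\le C\sqrt{n+1}\,(\log(n+2))^{d-1},\qquad \Exp[R_n^q]\le q!\,r_n^q .
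\]
\end{lemma}
\proof Let $n\ge1$ and $m=n+2$, so that $\Pr(1\le T\le n)$ is bounded away from $0$. By the monotonicity of $p_\ell$, Lemma \ref{rep} with $j=0$, and Lemma \ref{crude},
\[
\Pr(1\le T\le n)\,p_n\le g_m(\{0\})\le C(\log m)^{d-1}m^{-1/2}.
\]
Summation gives the first bound. For the second, (\ref{sub}) shows that
\[
\Exp[I_{k_1}\cdots I_{k_q}]\le p_{k_1}p_{k_2-k_1}\cdots p_{k_q-k_{q-1}}\qquad(k_1\le\cdots\le k_q),
\]
and we sum over the indices.\qed

\section{Proof of Theorem \ref{main}}
\label{pmain}

The main step is an asymptotic formula for $g_m$. For a compact convex set $K$ containing $0$, let
\[
\Phi(K):=c_d\int\kappa(u)\,\e^{-\sqrt2\,h_K(u)}\,\sigma(\ud u).
\]
This is Lipschitz in $K$ for the Hausdorff metric.

\begin{lemma}
\label{key}
Let $b<\infty$. Uniformly over polytopes $K$ that contain $0$ and lie in the ball of radius $b$ about $0$,
\[
\lim_{m\to\infty}\frac{\sqrt m}{(\log m)^{d-1}}\,g_m(\sqrt m\,K)=\Phi(K).
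\]
\end{lemma}

To prove this we mark one edge of the cone $\Theta(\Po_m)$, and count marked edges using (F4). Fix orthonormal vectors $e,f$, and define the antisymmetric map
\[
Qu:=(u\cdot e)f-(u\cdot f)e .
\]
Call a finite family $\X$ \emph{generic} if the span of any $d-2$ or fewer of its members meets the plane of $e$ and $f$ only at $0$. A fixed family is generic for almost every pair $(e,f)$. Each $\mu_m$ is a mixture of the same countable collection of laws. So by Fubini's theorem we may, and do, choose $(e,f)$ such that $\Po_m$ is a.s.\ generic for every $m$.

A \emph{pivot} of $\X$ is a pair $(J,u)$ with the following properties:
\begin{itemize}
\item $J$ consists of $d-1$ linearly independent members of $\X$, and $u$ is a unit vector orthogonal to them;
\item $Qu$ is a linear combination of the members of $J$ with strictly positive coefficients;
\item $u\cdot x\ge0$ for all $x\in\X\setminus J$.
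\end{itemize}
The pivot is \emph{strict} if $u\cdot x>0$ for all $x\in\X\setminus J$. Let $\Theta^*(\X):=\{u:u\cdot x\ge0\text{ for all }x\in\X\}$.

\begin{lemma}
\label{pivot}
\begin{itemize}
\item[(i)] A finite family $\X$ has at most one strict pivot. If $(J,u)$ is a strict pivot, then $u$ lies in the closure of $\Theta(\X)$.
\item[(ii)] If $\X$ is generic, $\Theta(\X)\ne\emptyset$, and $\Theta^*(\X)\cap e^\perp=\{0\}$, then $\X$ has a pivot.
\end{itemize}
\end{lemma}
\proof (i) Let $(J,u)$ and $(J',u')$ be strict pivots. Then $u'\cdot Qu\ge0$ and $u\cdot Qu'\ge0$, and by antisymmetry both vanish. The coefficients of $Qu$ are strictly positive, so $u'$ is orthogonal to $J$, and hence $u'=\pm u$. In both cases strictness gives $J'=J=\X\cap u^\perp$. Since $Qu$ and $-Qu$ cannot both have positive coefficients, $u'=u$.

For the second assertion, choose $v$ with $v\cdot x>0$ for all $x\in J$, which is possible by linear independence. Then $u+\eta v\in\Theta(\X)$ for all small $\eta>0$.

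(ii) The convex cone $\Theta^*(\X)$ has non-empty interior and $d\ge2$, so $\Theta^*(\X)\setminus\{0\}$ is connected. Hence $u\cdot e$ has constant sign on this set. Let the unit vector $u$ minimize $(u\cdot f)/(u\cdot e)$ there. For every non-zero $u'\in\Theta^*(\X)$,
\[
u'\cdot Qu=(u\cdot e)(u'\cdot e)\left(\frac{u'\cdot f}{u'\cdot e}-\frac{u\cdot f}{u\cdot e}\right)\ge0 .
\]
By Farkas' lemma and Carath\'eodory's theorem, $Qu$ is a strictly positive combination of a linearly independent subfamily $J$ of $\X$. As $u\cdot Qu=0$, every member of $J$ is orthogonal to $u$, and so $|J|\le d-1$. But $Qu$ is a non-zero vector in the plane of $e$ and $f$, so genericity forces $|J|=d-1$.\qed

\noindent{\bf Proof of Lemma \ref{key}.} By compactness in the Hausdorff metric, it suffices to take a sequence $m\to\infty$ and polytopes $K_m\to K$, and to show that
\[
\gamma_m:=\sqrt m\,(\log m)^{1-d}g_m(\sqrt m\,K_m)\longrightarrow\Phi(K).
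\]

We first identify the measure that (F4) produces. Let $Y_1,\ldots,Y_{d-1}$ be independent with law $\mu_m/\log m$. When they are linearly independent, let $U$ be one of their two unit normals, chosen by a fair coin. Let $E_m$ be the event that they are linearly independent and that $QU$ is a strictly positive combination of them. Define
\[
\nu_m:=\frac2{(d-1)!}\,\Pr(E_m,\ U\in\cdot\,).
\]
In the mixture $\mu_m/\log m$, the weight of each fixed $\ell$ tends to $0$. By the central limit theorem, the directions of the $Y_i$ thus converge in law to independent uniform directions.

For independent uniform directions, $U$ is uniform, and a.s.\ $QU$ is a combination of the $d-1$ directions with no zero coefficient. In particular, the boundary of the event defining $E_m$ is null in the limit. Changing the signs of the directions preserves their joint law with $U$, so all coefficients are positive with conditional probability $2^{1-d}$, given $U$. Therefore
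\begin{equation}
\label{nu}
\nu_m\longrightarrow c_d\,\sigma\quad\text{weakly}.
\end{equation}

Also put $\varphi_m(u,y):=\Pr(\max_{k\le T}u\cdot S_k>y\sqrt m)$. The variable $T/m$ converges in law to a unit exponential time, and the maximum of a linear Brownian motion up to such an independent time is exponential with rate $\sqrt2$. By Donsker's theorem,
\begin{equation}
\label{phi}
\varphi_m(u,y)\longrightarrow\min\{1,\e^{-\sqrt2\,y}\},
\end{equation}
uniformly for $u\in\Sph$ and $y$ in compact sets.

\medskip\noindent\emph{Lower bound.} Suppose that $\Po_m$ has a strict pivot $(J,u)$ with $u\cdot s(\Po_m)>\sqrt m\,h_{K_m}(u)$. Then $u$ lies in the open cone $\Gamma(\sqrt m K_m,s(\Po_m))$, and by Lemma \ref{pivot}(i) this cone meets $\Theta(\Po_m)$. There is at most one strict pivot, so $g_m(\sqrt mK_m)$ is at least the expected number of pivots of this kind.

We compute this expectation by (F4). Given $J$ and $u$, the remaining points all satisfy $u\cdot x>0$ with the probability in (\ref{void1}). On that event they form a Poisson process with intensity $\mu_m$ restricted to $\{u\cdot x>0\}$. Since $J$ is orthogonal to $u$, the conditional law of $u\cdot s(\Po_m)$ is the law in (\ref{spid}). Hence
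\[
\gamma_m\ge\int(\kappa(u)+o(1))\,\varphi_m(u,h_{K_m}(u))\,\nu_m(\ud u).
\]
By (\ref{nu}), (\ref{phi}) and the lower semicontinuity of $\kappa$, we get $\liminf\gamma_m\ge\Phi(K)$.

\medskip\noindent\emph{Upper bound.} By Lemma \ref{crude}, the event $\Theta^*(\Po_m)\cap e^\perp\ne\{0\}$ has probability $O((\log m)^{d-2}m^{-1/2})$, so it contributes $o(1)$ to $\gamma_m$. Suppose that this event fails, and that a unit vector $u'$ lies in both $\Theta(\Po_m)$ and $\Gamma(\sqrt mK_m,s(\Po_m))$. Then $0\notin\Po_m$, and by Lemma \ref{pivot}(ii) there is a pivot $(J,u)$.

Fix $\delta\in(0,1)$. At least one of the following holds:
\begin{itemize}
\item[(a)] $\Theta(\Po_m)$ contains a unit vector at distance more than $\delta$ from $u$;
\item[(b)] $|s(\Po_m)|>\sqrt{m/\delta}$;
\item[(c)] $u\cdot s(\Po_m)>\sqrt m\,(h_{K_m}(u)-b\delta-\sqrt\delta)$.
\end{itemize}
Indeed, if (a) and (b) fail, then $|u-u'|\le\delta$, and (c) follows because $h_{K_m}$ is $b$-Lipschitz.

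We bound the expected number of such pivots by (F4). Given $J$ and $u$, the remaining points all lie in $\{x\ne0:u\cdot x\ge0\}$ with the probability in (\ref{void2}). On that event they form a Poisson process with intensity $\mu_m$ restricted to this set. We consider (a), (b) and (c) under this conditional law.

For (a), cover $\Sph$ by finitely many open caps of diameter less than $\delta/2$. By the central limit theorem, the $\mu_m$-measure of the cone over each cap tends to infinity. So with probability tending to $1$, uniformly in $u$, every cap of the cover that lies in $\{y:u\cdot y>0\}$ contains the direction of a point of the process. If $v$ is a unit vector with $|u-v|>\delta$, then $y=(u-v)/|u-v|$ satisfies $u\cdot y>\delta/2$ and $v\cdot y<-\delta/2$. A cap containing $y$ then supplies a point $x$ with $v\cdot x<0$, so $v\notin\Theta(\Po_m)$. Thus (a) contributes $o(1)$ to $\gamma_m$.

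For (b), note that
\[
\int|x|\,\mu_m(\ud x)\le\sqrt d\sum_{\ell\ge1}(1-m^{-1})^\ell\ell^{-1/2}\le C\sqrt m .
\]
This bounds the expected sum of the norms of the remaining points, and also each $\Exp|Y_i|$. Since $\kappa^+$ is bounded, Markov's inequality shows that (b) contributes at most $C\sqrt\delta$.

For (c) we use (\ref{spid}) as before. Altogether,
\[
\gamma_m\le\int\kappa^+(u)\,\varphi_m(u,h_{K_m}(u)-b\delta-\sqrt\delta)\,\nu_m(\ud u)+C\sqrt\delta+o(1).
\]
Let $m\to\infty$, using (\ref{nu}), (\ref{phi}) and the upper semicontinuity of $\kappa^+$, and then let $\delta\to0$. Since $\kappa^+=\kappa$ a.e., we get $\limsup\gamma_m\le\Phi(K)$.\qed

We next compare $R_n$ with the sum of conditional probabilities
\[
A_{n,m}:=\sum_{j=1}^ng_m(\HH_j-S_j).
\]

\begin{lemma}
\label{mart}
For $\eps\in(0,1)$, we have $\limsup_{n\to\infty}a_n^{-1}\Exp|R_n-A_{n,\eps n}|\le C\eps^{1/4}$.
\end{lemma}
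\proof Fix $\ell\ge1$, and put $\hat I_j:=\Exp[I_{j+\ell}\mid\F_j]$ and $D_j:=I_{j+\ell}-\hat I_j$. Then $D_j$ is $\F_{j+\ell}$-measurable and $\Exp[D_j\mid\F_j]=0$. Hence $\Exp[D_jD_{j+i}]=0$ for $i\ge\ell$. For $0\le i<\ell$, we drop the non-positive cross terms and use (\ref{sub}) to obtain
\[
\Exp[D_jD_{j+i}]\le\Exp[I_{j+\ell}I_{j+\ell+i}]+\Exp[\hat I_j\hat I_{j+i}]\le p_{j+\ell}(p_i+p_\ell)\le2p_jp_i .
\]
It follows that
\[
\Exp\Big[\Big(\sum_{j=1}^nD_j\Big)^2\Big]\le4r_nr_\ell .
\]
Moreover, $\sum_{j=1}^nI_{j+\ell}$ differs from $R_n$ by at most $R_\ell+(R_{n+\ell}-R_n)$, which has mean at most $2r_\ell$. Therefore
\[
\Exp\Big|R_n-\sum_{j=1}^n\hat I_j\Big|\le2r_\ell+2\sqrt{r_nr_\ell}.
\]
Average over $\ell=T$, treating $T=0$ separately. By Lemma \ref{rep} and Jensen's inequality,
\[
\Exp|R_n-A_{n,m}|\le\frac{r_n}m+2\Exp[r_T]+2\sqrt{r_n\Exp[r_T]} .
\]
The moments of $T/m$ are bounded in $m$, so Lemma \ref{mom} gives $\Exp[r_T]\le C\sqrt m(\log m)^{d-1}$. It also gives $r_n\le Ca_n$ for $n\ge2$. Taking $m=\eps n$ finishes the proof.\qed

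\noindent{\bf Proof of Theorem \ref{main}.} Fix $\eps\in(0,1)$. The sequence $n^{-1/2}\max_{k\le n}|S_k|$ is tight. By the uniformity in Lemma \ref{key},
\[
\frac{A_{n,\eps n}}{a_n}-\frac1{n\sqrt\eps}\sum_{j=1}^n\Phi\left(\frac{\HH_j-S_j}{\sqrt{\eps n}}\right)\longrightarrow0
\]
in probability. Write $M_t(u):=\max_{s\le t}u\cdot B_s$ and $V_t(u):=M_t(u)-u\cdot B_t$, and let $\theta:=\sqrt{2/\eps}$. The support function of $\HH_j-S_j$ at $u$ is $\max_{i\le j}u\cdot S_i-u\cdot S_j$. So Donsker's theorem and the continuous mapping theorem give
\begin{equation}
\label{joint}
\left(\frac{A_{n,\eps n}}{a_n},\ \frac{W(\HH_n)}{\sqrt n}\right)\tod(W_\eps,\,W(\HH)),
\end{equation}
where
\[
W_\eps:=\sqrt2\,c_d\int\kappa(u)\left(\frac\theta2\int_0^1\e^{-\theta V_t(u)}\,\ud t\right)\sigma(\ud u).
\]
The process $M_t(u)$ increases only when $V_t(u)=0$. It\^o's formula therefore yields
\[
\frac\theta2\int_0^1\e^{-\theta V_t(u)}\,\ud t-M_1(u)=\frac{\e^{-\theta V_1(u)}-1}\theta-\int_0^1\e^{-\theta V_t(u)}\,\ud(u\cdot B_t).
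\]
The law of the right-hand side does not depend on $u$. By the It\^o isometry and bounded convergence, it tends to $0$ in $L^2$ as $\theta\to\infty$. Since $M_1(u)=h_\HH(u)$ and $\kappa$ is bounded, $W_\eps\to W(\HH)$ in $L^1$ as $\eps\to0$.

Combine this with (\ref{joint}) and Lemma \ref{mart}, letting $n\to\infty$ and then $\eps\to0$. We conclude that
\[
\frac{R_n}{a_n}-\frac{W(\HH_n)}{\sqrt n}\longrightarrow0\quad\text{in probability}.
\]
Both terms are bounded in $L^2$, the first by Lemma \ref{mom} and the second by Doob's inequality. This proves (\ref{path}). Convergence in distribution follows from (\ref{joint}). The moments converge because, by Lemma \ref{mom}, $R_n/a_n$ is bounded in every $L^q$.\qed

\section{Proofs of Theorems \ref{univ} and \ref{absorb}}
\label{prest}

\noindent{\bf Proof of Theorem \ref{univ}.} Set $\kappa_0:=\kappa/\bar\kappa-1$ and $Z_0:=\int\kappa_0h_\HH\,\ud\sigma$, so that $W(\HH)$ is a positive multiple of $Z+Z_0$. By rotation invariance, neither $\Exp[h_\HH(u)]$ nor the covariance of $Z$ and $h_\HH(u)$ depends on $u$. Since $\int\kappa_0\,\ud\sigma=0$, the variable $Z_0$ has mean zero and is uncorrelated with $Z$. By Theorem \ref{main},
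\[
\frac{R_n}{\Exp[R_n]}\tod\frac{Z+Z_0}{\Exp[Z]},
\]
and the limit has variance $(\Var[Z]+\Var[Z_0])/(\Exp[Z])^2$. The variable $Z$ has positive mean and takes arbitrarily small values with positive probability, so $\Var[Z]>0$.

If $\kappa$ is a.e.\ constant, then $Z_0=0$. If $X$ is symmetric, then (\ref{ae}) gives
\[
\Pr(u\cdot S_\ell\le0)=\tfrac12+\tfrac12\Pr(S_\ell=0)
\]
for all $\ell$ and a.e.\ $u$, which yields (\ref{symk}). This proves (i).

For (ii), suppose that $\Var[Z_0]=0$, so that $Z_0=0$ a.s. Wiener measure has full support in the continuous paths started at $0$, and hulls of such paths approximate every compact convex set $K$ containing $0$. Hence $\int\kappa_0h_K\,\ud\sigma=0$ for all such $K$. If $\psi$ is a $C^2$ function on $\Sph$, then $\psi+t$ is the support function of such a set for all large constants $t$. It follows that $\int\kappa_0\psi\,\ud\sigma=0$ for all these $\psi$, and so $\kappa_0=0$ a.e.\qed

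\noindent{\bf Proof of Theorem \ref{absorb}.} We have $\Exp[h_\HH(u)]=\sqrt{2/\pi}$ for every $u$. Theorem \ref{main} therefore gives
\[
\sum_{k=1}^np_k=\Exp[R_n]\sim a_n\Exp[W(\HH)]=\frac{2c_d\bar\kappa}{\sqrt\pi}\,a_n .
\]
The sequence $a_n$ is regularly varying with index $1/2$, and $p_n$ is monotone. By the monotone density theorem (Theorem 1.7.2 of \cite{bgt}), $p_n\sim\Exp[R_n]/(2n)$, which is the second assertion.\qed

\end{document}
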